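# Dry friction stops a string in finite time, but need not stop a membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the finite-time stopping problem for the equation $u_{tt}-\Delta u+\operatorname{Sgn}(u_t)\ni0$ with Dirichlet boundary conditions. In one dimension, every solution with Lipschitz initial position and bounded initial velocity stops in finite time. This class of data is known to be the largest possible. The stopping time is at most $3/2$ times the oscillation of the initial Riemann invariants, and the constant $3/2$ is optimal. In every bounded domain of dimension at least two, we construct $C_c^\infty$ data whose solution never stops.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded and open. We study

$$
u_{tt}-\Delta u+\operatorname{Sgn}(u_t)\ni0,\qquad u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in H_0^1\times L^2, \tag{1}
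$$

where $\operatorname{Sgn}(s)=s/|s|$ for $s\neq0$ and $\operatorname{Sgn}(0)=[-1,1]$. This is the equation of a string or membrane under Coulomb friction. The *stopping time* is

$$
T_*=\inf\{T\ge0:\ u_t(t)=0\text{ for all }t\ge T\}\in[0,\infty].
$$

### Previous results

The question whether $T_*<\infty$ appears in Haraux's 1978 thesis [7]. The conjecture that the answer is yes is attributed to Brezis; see [6] for a recent account. The following was known.

- Solutions converge to an equilibrium as $t\to\infty$ (Haraux [7]).
- For $n=1$, Cabannes [4, 5] proved finite-time stopping for special initial shapes. For a triangle with slopes $\alpha$ and $-\beta$ released from rest, he found $T_*=\alpha+\beta$.
- Baji, Cabot and Díaz [1] gave conditional criteria for stopping. For certain friction laws they also proved an alternative between finite-time and exponential convergence.
- For $n=1$, bounded slope and velocity remain uniformly bounded in time (Haraux [8]; see also [9]).
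- In November 2026, Haraux [9] proved that for $n=1$, $T_*<\infty$ is possible only if $u_0',u_1\in L^\infty$. He states that the question remains open for such data.

### New results

For $\Omega=(0,\ell)$, let $M$ be the length of the smallest interval containing the essential ranges of both $u_0'+u_1$ and $u_0'-u_1$. Thus $M<\infty$ exactly when $u_0',u_1\in L^\infty$. Put

$$
\Lambda(t)=\max\{2t/3,\ t-\ell/2\}.
$$

**Theorem 1.** *Let $\Omega=(0,\ell)$.*

*(a) If $M<\infty$, then for every $t\ge0$*

$$
2\|u_t(t)\|_{L^\infty}\le (M-\Lambda(t))_+ . \tag{2}
$$

*In particular,*

$$
T_*\le M+\tfrac12\min\{M,\ell\}\le\tfrac32M .
$$

*(b) For every $M>0$ and every $0<t<\frac32\min\{M,\ell\}$, the right side of (2) is the supremum of the left side over all data with that value of $M$. If $0<M\le\ell$, the supremum of $T_*$ over these data is $\frac32M$.*

Together with [9], this gives a complete characterization: **a finite-energy string stops in finite time if and only if $u_0'$ and $u_1$ are bounded.**

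In higher dimensions no amount of smoothness is enough.

**Theorem 2.** *Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be any nonempty bounded open set. There exist $u_0,u_1\in C_c^\infty(\Omega)$, with $|\Delta u_0|\le1$ and $u_1\ge0$, for which $T_*=\infty$.*

### Method

Our question parallels the sliding mode problem studied by Barbu, Colli, Gilardi, Marinoschi and Rocca [2] for a parabolic phase-field system. They treat a sign feedback as a maximal monotone graph. Off the sliding manifold, it consumes a bounded quantity at a fixed rate, provided that the gain exceeds the other forces. For the pointwise feedback they implement this through a comparison principle.

In (1), friction is such a feedback, with sliding manifold $\{u_t=0\}$. However, it need not dominate the elastic force, and it can vanish wherever the string is momentarily stuck. We obtain order preservation by passing to the Riemann invariants. We then obtain a fixed rate by following *two* paths backward in time, one carrying a high value and the other a low value. The two paths can never be stuck on a common characteristic, and this forces a definite total loss.

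By scaling, Theorem 1 gives $T_*\le 3M/(2\rho)$ for the feedback $\rho\operatorname{Sgn}(u_t)$. This is the $1/\rho$ reaching law of [2], here without a threshold on $\rho$.

Theorem 2 uses the margin between friction and load. We prestress the membrane so that the margin vanishes along long corridors and is positive around them. A small impulse then remains confined, but it cannot die out before it has travelled the length of its corridor.

Several auxiliary ideas are borrowed. The lattice argument was suggested by the analysis of odd–even transposition sorting. Lemma 4 applies Strichartz estimates on frequency-dependent time intervals, a device of Bahouri–Chemin and Tataru. Proposition 5 combines local energy estimates, in the spirit of Antontsev–Díaz–Shmarev, with De Giorgi's iteration.

## 2. Standard facts

Write $\Box=\partial_t^2-\Delta$ and $e(y)=\frac12(y_t^2+|\nabla y|^2)$. A *solution* of (1) is a function in the energy class $C([0,\infty);H_0^1)\cap C^1([0,\infty);L^2)$ which takes the initial data and satisfies $\Box u=-\sigma$ in distributions, with $\sigma\in\operatorname{Sgn}(u_t)$ almost everywhere.

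The operator $(u,v)\mapsto(-v,-\Delta u+\operatorname{Sgn}v)$ is maximal monotone in $H^1_0\times L^2$. Semigroup theory [3, Chapter III] gives the first two facts below. The third is the weighted energy identity for the linear wave equation.

**(F1)** Problem (1) has a unique solution. The distance in $H_0^1\times L^2$ between two solutions is nonincreasing in time.

**(F2)** Suppose that $\Delta u_0\in L^2$, $u_1\in H_0^1$, and $\sigma_0\in\operatorname{Sgn}(u_1)$ a.e. Then, for a.e. $t$,

$$
\|\nabla u_t(t)\|_2^2+\|u_{tt}(t)\|_2^2\le\|\nabla u_1\|_2^2+\|\Delta u_0-\sigma_0\|_2^2 .
$$

**(F3)** If $y$ is in the energy class, $\Box y=f\in L^1_{\rm loc}([0,\infty);L^2)$, and $\Phi(t,x)$ is Lipschitz, then

$$
\Big[\int_\Omega\Phi\,e(y)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega\big(\Phi_t\,e(y)-y_t\nabla y\cdot\nabla\Phi+\Phi f y_t\big).
$$

## 3. The string

The Riemann invariants $a=u_x+u_t$ and $b=u_x-u_t$ satisfy

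$$
a_t-a_x=-\sigma,\qquad b_t+b_x=\sigma,\qquad \sigma\in\operatorname{Sgn}(a-b), \tag{3}
$$

with $a=b$ at the endpoints. We prove (2) for a lattice version of (3) and then pass to the limit.

### 3.1. The lattice system

Let $h=\ell/N$. For $i\in\mathbb Z$, *cell* $i$ lies between the *nodes* $i$ and $i+1$. At level $k\ge0$ it holds a real number $z_i^k$.

A *gate* is a pair $(k,j)$ with $k\geq 0$ and $j+k$ even. It contains the cells $j-1$ and $j$, so at each level every cell belongs to exactly one gate. The *inputs* of the gate are

$$
b_j^k=z_{j-1}^k,\qquad a_j^k=z_j^k .
$$

The next level is defined by

$$
a_{j-1}^{k+1}=a_j^k-h\sigma_j^k,\qquad b_{j+1}^{k+1}=b_j^k+h\sigma_j^k,\qquad
\sigma_j^k=\operatorname{med}\Big(-1,\frac{a_j^k-b_j^k}{h},1\Big), \tag{4}
$$

where $\operatorname{med}$ is the median. Equivalently, if a cell holds $\alpha$ and the other cell of its gate holds $\beta$, then the new value of the first cell is

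$$
\alpha'=\operatorname{med}(\beta-h,\ \alpha,\ \beta+h). \tag{5}
$$

This rule preserves order and commutes with adding constants. Hence it is nonexpansive in the supremum norm. It also commutes with $z\mapsto-z$.

We assume that

$$
z^0_{-1-i}=z^0_i=z^0_{i+2N}\qquad(i\in\mathbb Z). \tag{6}
$$

These symmetries persist at all levels. In particular, the two inputs of any gate at node $0$ or $N$ are equal.

**Lemma 3.** *If all $z_i^0$ lie in an interval of length $M$, then at every gate $(K,J)$*

$$
|a_J^K-b_J^K|\le(M-\Lambda(Kh))_++4h .
$$

*Proof.* Put $\delta=|a_J^K-b_J^K|$. We may assume that $\delta>4h$ and, by symmetry, that $0<J<N$.

**Step 1: two backward paths.** We define cells $i_K^+,i_{K-1}^+,\dots,i_0^+$ and write $Z_k^+=z^k_{i_k^+}$. Let $i_K^+$ be the cell of the gate $(K,J)$ with the larger value.

Given $i_{k+1}^+$, let $(k,j_k^+)$ be the gate at level $k$ containing this cell. Let $\alpha$ be the value of this cell at level $k$, and let $\beta$ be the other input. There are two cases.

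- If $\beta>\alpha+h$, the path *moves*: $i_k^+$ is the other cell of the gate. By (5), $Z_k^+=Z_{k+1}^++h$.
- Otherwise the path *stays*: $i_k^+=i_{k+1}^+$. By (5), $Z_{k+1}^+=\min\{\alpha,\beta+h\}$. Hence $Z_k^+\ge Z_{k+1}^+$, and both inputs are at least $Z_{k+1}^+-h$.

This is the upper path. The lower path, with data $i_k^-$, $j_k^-$ and $Z_k^-=z^k_{i_k^-}$, is obtained by applying the same construction to $-z$.

Neither path moves at node $0$ or $N$, so $0\le j_k^\pm\le N$. Let $m$ be the total number of moves of the two paths. Since $Z_K^+-Z_K^-=\delta$,

$$
M\ge Z_0^+-Z_0^-\ge\delta+hm. \tag{7}
$$

It remains to bound $m$ from below.

**Step 2: the paths never stay on a common characteristic.** Suppose that the upper path stays at the gate $(k,j)$. Between levels $K$ and $k+1$ it has made at least $|i_{k+1}^+-i_K^+|\ge|j-J|-1$ moves. Therefore

$$
\min\{a_j^k,b_j^k\}\ge Z_K^++h|j-J|-2h .
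$$

Similarly, if the lower path stays at $(k',j')$, then

$$
\max\{a_{j'}^{k'},b_{j'}^{k'}\}\le Z_K^--h|j'-J|+2h .
$$

Subtracting and using $\delta>4h$, we obtain

$$
a_j^k-a_{j'}^{k'}>h|j-j'|\qquad\text{and}\qquad b_j^k-b_{j'}^{k'}>h|j-j'| .
$$

By (4), the first inequality is impossible if $j+k=j'+k'$. The second is impossible if $j-k=j'-k'$. Thus

$$
j+k\ne j'+k'\qquad\text{and}\qquad j-k\neq j'-k'. \tag{8}
$$

**Step 3: one path stays at most twice on each characteristic.** Consider either path and drop the sign. Put $j_K=J$, and let $j_{-1}$ be the endpoint of cell $i_0$ other than $j_0$.

For $0\le k\le K$, the endpoints of cell $i_k$ are $j_k$ and $j_{k-1}$. Hence $|j_k-j_{k-1}|=1$, and a stay at level $k$ implies $j_{k-1}=j_{k+1}$. Define

$$
\xi_k=\tfrac12(K-k+j_k-J),\qquad \eta_k=\tfrac12(K-k-j_k+J).
$$

Both vanish at $k=K$. When $k$ decreases by one, one of them increases by one and the other is unchanged. A stay at level $k$ gives

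$$
\xi_{k-1}=\xi_{k+1}+1,\qquad \eta_{k-1}=\eta_{k+1}+1 .
$$

So if the path stays at levels $k_1<k_2<k_3$, then $\xi_{k_1}\ge\xi_{k_2-1}>\xi_{k_2+1}\ge\xi_{k_3}$. Each value of $\xi$ therefore occurs in at most two stays of the path. The same holds for $\eta$.

**Step 4: counting.** The two paths make $2K-m$ stays in total. By (8), stays of different paths share neither a value of $\xi$ nor a value of $\eta$. By Step 3,

$$
\frac{2K-m}{2}\le1+\max\{\xi_0^+,\xi_0^-\},\qquad
\frac{2K-m}{2}\le1+\max\{\eta_0^+,\eta_0^-\}.
$$

Let $d=|j_0^+-j_0^-|$. The two maxima add up to $K+d/2$, so

$$
m\ge K-2-d/2 .
$$

We have $d\le N$. We also have $d\le|j_0^+-J|+|j_0^--J|\le m+2$. Consequently

$$
m\ge\max\{2K/3,\ K-N/2\}-2 .
$$

Now (7) gives $\delta\le M-\Lambda(Kh)+2h$. ∎

### 3.2. Proof of Theorem 1(a)

Extend $u_0$ and $u_1$ to odd $2\ell$-periodic functions. Convolution with an even nonnegative mollifier preserves these symmetries, does not increase $M$, and approximates the data in $H_0^1\times L^2$. By (F1), it suffices to prove (2) when the extended data are smooth.

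Put $a_0=u_0'+u_1$ and $b_0=u_0'-u_1$, so that $b_0(x)=a_0(-x)$. Let $L$ be their Lipschitz constant. Start the lattice system from

$$
a_j^0=a_0(jh),\qquad b_j^0=b_0(jh)\qquad(j\text{ even}).
$$

Then (6) and the hypothesis of Lemma 3 hold.

The scheme is nonexpansive and commutes with translation by two cells. Hence

$$
|a_{j+2}^k-a_j^k|\le2Lh,\qquad |b_{j+2}^k-b_j^k|\le2Lh .
$$

Together with (4), this shows that $a_j^k$ and $b_j^k$ are Lipschitz functions of the point $(kh,jh)$, uniformly in $h$. Extend them to $[0,\infty)\times\mathbb R$ with the same Lipschitz constants. Let $\sigma^h$ equal $\sigma_j^k$ on $[kh,(k+1)h)\times[(j-1)h,(j+1)h)$.

Along a subsequence $h\to0$, the extensions converge locally uniformly to Lipschitz functions $a,b$, and $\sigma^h$ converges weakly-$*$ to some $\sigma$ with $|\sigma|\le1$. Summation by parts in (4) against a test function gives the two differential equations in (3).

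On a compact subset of $\{a>b\}$ we have $\sigma^h=1$ for small $h$. On a compact subset of $\{a<b\}$ we have $\sigma^h=-1$ for small $h$. Thus $\sigma\in\operatorname{Sgn}(a-b)$ a.e. The symmetries give $a=b$ at $x=0$ and $x=\ell$.

Define $u=u_0+\frac12\int_0^t(a-b)\,ds$. Then $u_t=(a-b)/2$. Since $(a+b)_t=(a-b)_x$, we also have $u_x=(a+b)/2$. It follows that $\Box u=-\sigma$, so $u$ is the solution of (1). Letting $h\to0$ in Lemma 3 gives (2).

Finally, $\Lambda(t)\ge M$ exactly when $t\ge M+\frac12\min\{M,\ell\}$. ∎

### 3.3. Proof of Theorem 1(b)

Translate the interval to $(-\ell/2,\ell/2)$. Let $\mu=M/2$ and $0<r<\min\{\mu,\ell/2\}$. Take

$$
u_0(x)=\mu\big(\max\{|x|,r\}-\ell/2\big),\qquad u_1=-\mu\,\mathbf 1_{\{|x|<r\}} .
$$

The functions $u_0'\pm u_1$ take the values $\pm\mu$, so these data have the prescribed $M$.

Let $U$ be the even continuous function with $U(\ell/2)=0$ and $U'(x)=\mu-(r-x)_+$ for $x>0$. On the set $\mathcal C=\{t\ge0,\ |x|\le\ell/2,\ t+|x|<3r\}$ define

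$$
(\tilde u,\tilde\sigma)=
\begin{cases}
\big(U(r)-\mu t+t^2/2,\ \ -1\big), & t<r-|x|,\\[2pt]
\big(U(x),\ \ \mathbf 1_{\{|x|<r\}}\big), & |t-r|\le|x|,\\[2pt]
\big(U(0)+(\mu-r)(t-r)+x^2/2,\ \ 1\big), & t>r+|x|.
\end{cases}
$$

The function $\tilde u$ is continuous and piecewise polynomial. Its gradient jumps only across the characteristics $t=r\pm|x|$, so $\Box\tilde u$ has no singular part. Hence $\Box\tilde u=-\tilde\sigma$.

In the three regions, $\tilde u_t$ equals $t-\mu<0$, $0$, and $\mu-r>0$ respectively. Thus $\tilde\sigma\in\operatorname{Sgn}(\tilde u_t)$. The initial and boundary conditions hold within $\mathcal C$.

Extend $\tilde\sigma$ by zero, and extend $\tilde u$ as the solution of the linear problem with source $-\tilde\sigma$ and data $(u_0,u_1)$. This is consistent by finite speed of propagation. Apply (F3) to $u-\tilde u$ with $\Phi=(3r-t-|x|)_+$. The right side is nonpositive because $\operatorname{Sgn}$ is monotone. Hence $u=\tilde u$ in $\mathcal C$, and

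$$
2\|u_t(t)\|_{L^\infty}\ge M-2r\quad\text{for } r<t<3r,\qquad T_*\ge3r .
$$

Letting $r\downarrow t/3$ proves the first assertion. When $M\le\ell$, letting $r\uparrow M/2$ proves the second. ∎

## 4. Dimensions $n\ge2$

### 4.1. Setting

We first work in the unit ball $B\subset\mathbb R^n$. Write $x=(x',x_n)$ and put

$$
\pi(x)=(|x'|,x_n),\qquad H=\{(r,s):\ r>0,\ r^2+s^2<1\}.
$$

For $E\subset H$, let $\widehat E=\pi^{-1}(E)$. We identify an axisymmetric function, meaning a function of $\pi(x)$, with the corresponding function on $H$. Then

$$
dx=c_nr^{n-2}\,dr\,ds,\qquad \Delta=\partial_r^2+\partial_s^2+\frac{n-2}{r}\partial_r .
$$

On sets compactly contained in $H$, we may therefore use *two-dimensional* Sobolev and interpolation inequalities.

Let $g,\psi\in C_c^\infty(H)$ satisfy

$$
0\le g\le1,\qquad \psi\ge0,\qquad g=1\ \text{on }\operatorname{supp}\psi .
$$

For $0<\varepsilon\le1$, let $w=w^\varepsilon$ solve

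$$
\Box w=g-\sigma,\quad \sigma\in\operatorname{Sgn}(w_t),\quad w|_{\partial B}=0,\quad (w,w_t)|_{t=0}=(0,\varepsilon\psi). \tag{9}
$$

This is (1) for $u=u_*+w$, where $u_*\in H_0^1(B)$ and $\Delta u_*=g$. By uniqueness, $w$ is axisymmetric. The energy identity, and (F2) with $\sigma_0=g$, give

$$
\int_Be(w)(t)+\int_0^t\!\!\int_B(1-g)|w_t|\le C\varepsilon^2,\qquad
\|\nabla w_t(t)\|_2+\|w_{tt}(t)\|_2\le C\varepsilon. \tag{10}
$$

Elliptic regularity then gives $\|w(t)\|_{H^2(B)}\le C$. These constants are independent of $t$ and $\varepsilon$.

### 4.2. A gain of regularity

In the plane, $H^1$ just fails to embed in $L^\infty$. The following lemma supplies the missing margin.

**Lemma 4.** *Let $y$ be a function on $(0,1)\times\mathbb R^2$ with*

$$
\|y\|_{L^\infty H^2}+\|y_t\|_{L^\infty H^1}+\|\Box y\|_{L^\infty L^4}\le1 .
$$

*Then $\int_0^1\|y_t(t)\|_{C^\beta(\mathbb R^2)}\,dt\le C$, where $\beta=1/40$.*

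*Proof.* Let $P_\lambda$, for $\lambda=2,4,8,\dots$, be the Littlewood–Paley projections, with symbols $\varphi(\xi/\lambda)$. The remaining low-frequency part of $y_t$ is bounded in $C^1$.

We use the planar Strichartz estimate [10]

$$
\|e^{\pm it|D|}\phi\|_{L^5_tL^{10}_x}\le C\|\phi\|_{\dot H^{3/5}} .
$$

With Bernstein's inequality it gives

$$
\|e^{\pm it|D|}P_\lambda\phi\|_{L^5_tL^\infty_x}\le C\lambda^{-1/5}\|\phi\|_{H^1}. \tag{11}
$$

Split $[0,1]$ into intervals of length $\tau=1/\lceil\lambda^{3/4}\rceil\ge1/\lambda$. On one such interval $[t_0,t_0+\tau]$, Duhamel's formula reads

$$
P_\lambda y_t(t)=\cos((t-t_0)|D|)P_\lambda y_t(t_0)-\sin((t-t_0)|D|)\,|D|P_\lambda y(t_0)+\int_{t_0}^tK_{t-s}*\Box y(s)\,ds,
$$

where $K_s$ has Fourier transform $\cos(s|\xi|)\varphi(\xi/\lambda)$.

By (11) and Hölder's inequality, the first two terms have $L^1_tL^\infty_x$ norm on this interval at most

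$$
C\tau^{4/5}\lambda^{-1/5}\le C\tau\lambda^{-1/20}.
$$

For $|s|\le\tau$, Plancherel's theorem gives $\|(1+|x|^2/\tau^2)K_s\|_2\le C\lambda$. By Hölder's inequality, $\|K_s\|_{4/3}\le C\lambda\tau^{1/2}$. The Duhamel term is therefore bounded pointwise by $C\lambda\tau^{3/2}\le C\lambda^{-1/8}$.

Summing over the intervals gives $\int_0^1\|P_\lambda y_t\|_\infty\,dt\le C\lambda^{-1/20}$. Multiply by $\lambda^\beta$ and sum over $\lambda$. ∎

### 4.3. Small motions stay confined for all time

**Proposition 5.** *Let $D\Subset H$ be an open disc with $\operatorname{supp}\psi\subset D$ and $g<1$ on $\partial D$. For all sufficiently small $\varepsilon$, the functions $w^\varepsilon(t)$, $t\ge0$, are supported in a fixed compact subset of $\widehat D$.*

*Proof.* Let $A_\rho$ be the open planar $\rho$-neighbourhood of $\partial D$. Fix $R\in(0,1)$ and $\delta>0$ such that $A_{4R}\Subset H$ is an annulus on which $g\le1-\delta$. The initial data vanish there.

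Write $v=w_t$ and extend $w$ by zero to $t<0$. On $\mathbb R\times\widehat A_{4R}$ we have $\Box w=f$ with $|f|\le2$. Moreover,

$$
\|w(t)\|_{H^2(A_{4R})}+\|v(t)\|_{H^1(A_{4R})}\le C. \tag{12}
$$

Take $\zeta\in C_c^\infty(A_{4R})$ equal to $1$ on $A_{3R}$. Since $H^1\subset L^4$ in the plane, the planar d'Alembertian of $\zeta w$ is bounded in $L^\infty_tL^4_x$. Lemma 4 gives

$$
\sup_{t\in\mathbb R}\int_t^{t+1}\|v\|_{C^\beta(A_{3R})}\le C. \tag{13}
$$

For $R\le\rho\le2R$ define

$$
Q(\rho)=\int_{\mathbb R}\int_{\widehat A_\rho}|v| .
$$

By (10), $Q(\rho)\le C\varepsilon^2$, and we may assume that $Q(2R)\le1$. Let $\gamma=\beta/(4+2\beta)$. We claim that

$$
Q(\rho-h)\le Ch^{-3}Q(\rho)^{1+\gamma}\qquad\text{for }R\le\rho-h<\rho\le2R. \tag{14}
$$

In the proof of (14), spatial integrals and norms are taken over $\widehat A_\rho$. Constants are independent of $\varepsilon$, $\rho$, $h$ and time. We use three planar Gagliardo–Nirenberg inequalities, whose constants are uniform for $\rho\in[R,2R]$:

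$$
\|\nabla\phi\|_\infty\le C\|\phi\|_1^{1/7}\|\phi\|_{C^{1,1/2}}^{6/7},\qquad
\|\phi\|_2^2\le C\|\phi\|_1\|\phi\|_{H^1},\qquad
\|\phi\|_2\le C\|\phi\|_1^{\frac12+\gamma}\|\phi\|_{C^\beta}^{\frac12-\gamma}. \tag{15}
$$

**Step 1: dissipation is bounded by flux.** Choose $\chi\in C_c^\infty(A_\rho)$ with $0\le\chi\le1$, $\chi=1$ on $A_{\rho-h}$, and $|\nabla\chi|\le C/h$. On the annulus, $(g-\sigma)v\le-\delta|v|$. Thus (F3) with $\Phi=\chi^4$ gives

$$
\delta\,Q(\rho-h)\le Ch^{-1}\int_0^\infty\!\!\int\chi^3|v|\,|\nabla w|. \tag{16}
$$

We estimate the last integral on each interval $I=[j,j+1]$, $j\in\mathbb Z$. Put

$$
I^*=(j-1,j+2),\qquad q_j=\int_{I^*}\!\int|v| .
$$

Then $q_j\le Q(\rho)$ and $\sum_jq_j=3Q(\rho)$.

Let $\theta\in C_c^\infty(I^*)$ be a translate of a fixed function, with $0\le\theta\le1$ and $\theta=1$ on $I$. Split $w$ into a time average and a remainder:

$$
\bar w=\frac{\int\theta w\,dt}{\int\theta\,dt},\qquad y=w-\bar w .
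$$

**Step 2: the average.** We have

$$
\Delta\bar w=-\frac{\int(\theta'v+\theta f)\,dt}{\int\theta\,dt}.
$$

By (13), this is bounded on $\widehat A_{3R}$. Interior elliptic regularity and (12) then bound $\bar w$ in $C^{1,1/2}(A_{2R})$.

Since $w(t)=\int_0^tv$, we also have $\|\bar w\|_1\le Q(\rho)$. The first inequality in (15) gives

$$
\|\nabla\bar w\|_\infty\le CQ(\rho)^{1/7}. \tag{17}
$$

**Step 3: the remainder.** On the annulus, $y_t=v$ and $|\Box y|=|f+\Delta\bar w|\le C$. Also $|y|\le C$ by (12), and $\|y(t)\|_1\le q_j$ for $t\in I^*$. Together with (12) and the second inequality in (15), this gives

$$
\int_{I^*}\!\int\big(|y|+y^2+v^2\big)\le Cq_j .
$$

Testing the equation for $y$ with $\theta^2\chi^2y$ yields

$$
\iint\theta^2\chi^2|\nabla y|^2=\iint\Big(\theta^2\chi^2(v^2+y\,\Box y)+2\theta\theta'\chi^2yv-2\theta^2\chi y\,\nabla\chi\cdot\nabla y\Big).
$$

By Young's inequality, $\iint\theta^2\chi^2e(y)\le Ch^{-2}q_j$. Now apply (F3) to $\zeta y$ with $\Phi=\theta^4\chi^4$:

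$$
\sup_{t\in I}\int\chi^4e(y)\le C\int_{I^*}\!\int\big(h^{-1}\theta^2\chi^2e(y)+|v|\big)\le Ch^{-3}q_j. \tag{18}
$$

The third inequality in (15), Hölder's inequality in time, and (13) give

$$
\int_I\|v\|_2\,dt\le Cq_j^{\frac12+\gamma}. \tag{19}
$$

**Step 4: summation and iteration.** Combining (17)–(19) and using $\gamma<1/7$, we obtain

$$
\int_I\!\int\chi^3|v||\nabla w|\le Cq_jQ(\rho)^{1/7}+Ch^{-3/2}q_j^{1+\gamma}\le Ch^{-2}q_j\,Q(\rho)^\gamma .
$$

Summing over $j$ and using (16) proves (14).

The numbers $Y_k=Q(R+2^{-k}R)$ therefore satisfy

$$
Y_{k+1}\le C\,8^kY_k^{1+\gamma},\qquad Y_0\le C\varepsilon^2 .
$$

For small $\varepsilon$, induction gives $Y_k\le8^{-k/\gamma}Y_0$. Hence $Q(R)=0$, and $w$ vanishes on $\widehat A_R$ for all time.

It follows that $w\mathbf 1_{\widehat D}$ also solves (9), with $\sigma$ replaced by $g$ outside $\widehat D$. By uniqueness, $w=w\mathbf 1_{\widehat D}$. ∎

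### 4.4. Long corridors

Fix a disc $D\Subset H$ and a number $L>0$. There exist a connected Lipschitz domain $V\Subset D$, a nonzero function $\psi\in C_c^\infty(V)$ with $\psi\ge0$, and a function $p\in C_c^\infty(D)$ such that

$$
|\nabla p|\le1\ \text{on }V,\qquad p\le0\ \text{on }\operatorname{supp}\psi,\qquad \sup_Vp>L. \tag{20}
$$

To construct them, take a smooth embedded arc in $D$ parametrized by arclength $\varsigma\in[-2,2L+2]$. Let $V$ be a thin rectangle in normal coordinates around the part $-1<\varsigma<2L+1$. If $V$ is thin enough, then $|\nabla\varsigma|\le2$ on $V$. Let $p$ be a smooth extension of $\varsigma/2$, and let $\psi$ be supported where $\varsigma<0$.

**Proposition 6.** *With these choices, suppose that $\{g=1\}\cap\overline D=\overline V$. For all sufficiently small $\varepsilon$, the stopping time of $w^\varepsilon$ exceeds $L$.*

*Proof.* Suppose instead that, along a sequence $\varepsilon\to0$, we have $w_t^\varepsilon=0$ for all $t\ge L$. Put $z^\varepsilon=w^\varepsilon/\varepsilon$. By Proposition 5, we may assume that $z^\varepsilon$ is supported in $\widehat D$.

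By (10), $z^\varepsilon$ and $z_t^\varepsilon$ are bounded in $L^\infty H_0^1$, and $z_{tt}^\varepsilon$ is bounded in $L^\infty L^2$. By the theorems of Rellich and Arzelà–Ascoli, a subsequence converges in $C^1([0,L];L^2)$. All these functions are constant in time after $L$. We thus obtain a limit $z\in L^\infty(0,\infty;H_0^1(B))$ with $z(0)=0$ and $z_t=0$ for $t\ge L$.

*The limit lives in the corridor.* By (10), $\iint(1-g)|z_t^\varepsilon|\le C\varepsilon$. Since $g<1$ on $\overline D\setminus\overline V$, both $z_t$ and $z$ vanish a.e. outside $\widehat V$. As $\widehat V$ has Lipschitz boundary, $z(t)\in H_0^1(\widehat V)$. Moreover,

$$
z_t^\varepsilon\to0\quad\text{in }C([0,L];L^2(B\setminus\widehat V)). \tag{21}
$$

*The limit does not reach the end of the corridor.* Apply (F3) to $z^\varepsilon$ with $\Phi=(p(x)-t)_+$. The initial term vanishes by (20). The source term is nonpositive, because $(g-\sigma)z_t^\varepsilon\le0$. The sum of the other two terms is nonpositive on $\widehat V$, where $|\nabla p|\le1$. Hence, for $t\le L$,

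$$
\int_B(p-t)_+\,e(z^\varepsilon)(t)\le C\int_0^L\|z_t^\varepsilon\|_{L^2(B\setminus\widehat V)}\,\|\nabla z^\varepsilon\|_{L^2(B)}\,ds .
$$

The right side tends to zero by (21). Thus $z_t(t)=0$ on $\{p>t\}$ for $t\le L$. Since $z_t=0$ after time $L$, we conclude that

$$
z(t)=0\quad\text{on }\{p>L\}\quad\text{for all }t\ge0. \tag{22}
$$

*The limit must reach every part of the corridor.* In $\widehat V$ we have $g=1$, so $\Box z^\varepsilon=(1-\sigma)/\varepsilon\ge0$ there. Multiply by $e^{-t}$, integrate in time, and let $\varepsilon\to0$. The function $Z=\int_0^\infty e^{-t}z(t)\,dt\in H_0^1(\widehat V)$ then satisfies

$$
Z-\Delta Z\ge\psi\quad\text{in }\mathcal D'(\widehat V).
$$

By the weak maximum principle, $Z\ge Z_0$, where $Z_0\in H_0^1(\widehat V)$ solves $Z_0-\Delta Z_0=\psi$.

The set $\widehat V$ is connected if $n\ge3$, and consists of two mirror-image components if $n=2$. In either case, every component meets $\{\psi>0\}$. By the strong maximum principle, $Z_0>0$ throughout $\widehat V$.

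But (22) gives $Z=0$ on the nonempty open set $\widehat V\cap\{p>L\}$. This is a contradiction. ∎

### 4.5. Proof of Theorem 2

**Infinitely many corridors.** Choose discs $D_j\Subset H$, $j\geq1$, with pairwise disjoint closures, shrinking to a point $y_*\in H$ that lies in none of these closures. In $D_j$, construct $V_j$ and $\psi_j$ as in §4.4 with $L=j$.

The set $F=\{y_*\}\cup\bigcup_j\overline{V_j}$ is a compact subset of $H$. Every closed set is the zero set of a smooth function with values in $[0,1]$. Hence there is $g\in C_c^\infty(H)$ with

$$
0\le g\le1,\qquad \{g=1\}=F .
$$

Let $(w_j,\sigma_j)$ solve (9) with this $g$ and with initial velocity $\varepsilon_j\psi_j$. By Propositions 5 and 6, we can choose $\varepsilon_j>0$ so small that:

- $w_j(t)$ is supported in a fixed compact subset of $\widehat D_j$ for all $t$;
- the stopping time of $w_j$ exceeds $j$;
- $\|\varepsilon_j\psi_j\|_{C^j(\mathbb R^n)}\le2^{-j}$.

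Then $u_1=\sum_j\varepsilon_j\psi_j$ is nonnegative and belongs to $C_c^\infty(B)$. By the energy inequality, the series $w=\sum_jw_j$ converges in the energy norm, uniformly in time. Extend $w$ by zero to $\mathbb R^n$. It satisfies

$$
\Box w=\sum_j(g-\sigma_j)\mathbf 1_{\widehat D_j}.
$$

The supports of the $w_j$ are disjoint, so $w$ never stops.

**A compactly supported initial position.** Let $G$ be the Newtonian potential of $g$, so that $\Delta G=g$ in $\mathbb R^n$. Take $\chi\in C_c^\infty(2B)$ with $\chi=1$ on $B$. For $R\ge2$ put

$$
u_0(x)=\chi(x/R)\,G(x).
$$

Then $\Delta u_0=g$ for $|x|\le R$, and $|\Delta u_0|\le CR^{-2}\log R$ for $|x|\ge R$. Fix $R$ so large that $|\Delta u_0|\le1$ everywhere.

Let $u=u_0+w$. Put $\sigma=\sigma_j$ on $\widehat D_j$, and $\sigma=\Delta u_0$ elsewhere. Then $\Box u=-\sigma$ and $\sigma\in\operatorname{Sgn}(u_t)$. The function $u$ has data $(u_0,u_1)\in C_c^\infty\times C_c^\infty$, is supported in $\{|x|\le2R\}$ for all time, and never stops.

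**An arbitrary domain.** Fix $x_0\in\Omega$. For small $\kappa>0$, the function

$$
\kappa^2\,u\big(t/\kappa,\ (x-x_0)/\kappa\big)
$$

is supported in a fixed compact subset of $\Omega$ and solves (1). Its initial data have the stated properties, and its stopping time is infinite. ∎
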